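# XY-ferromagnetism in trapped two-component Bose gases: a proof at large filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-component Bose-Hubbard model on the three-dimensional (3D) cubic lattice has an XY-ferromagnetic Mott phase at zero and finite temperature. The result requires a large filling $n$ and an inter-species repulsion $U_{bd}$ slightly below the intra-species repulsion $U$. It is uniform in the volume and involves no occupation cutoff. For equal hoppings $t$ we determine, up to constant factors, the critical temperature $T_c\asymp t^2n^2/U$, the boundary $tn\asymp\sqrt{U(U-U_{bd})}$ with the unordered Mott state at even filling, and the boundary $tn\asymp U$ with the superfluid. In a harmonic trap the magnetic order extends coherently across the Mott plateaus and the shells between them.

## I. Introduction

In a Mott insulator the particles are localized, but virtual tunneling can still order their internal states. Two species of bosons in an optical lattice provide a clean example. Their superexchange can produce an XY-ferromagnet, or counterflow superfluid, in which neither species is condensed while their relative phase is ordered. This state has now been observed [1].

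The phase was predicted from effective spin models and variational states [2–4]. It was then studied by field theory [5] and quantum Monte Carlo simulation [6–8]. Li, Bakhtiari, He and Hofstetter [9] used bosonic dynamical mean-field theory to compute the 3D phase diagram at fillings one and two. They found that magnetic order survives in a trap, which in 3D they treated by a local density approximation. All these results are approximate or numerical.

Rigorous results concern other models or other phases. Reflection positivity gives long-range order for certain spin systems and for half-filled hard-core bosons [10–12]. It is unavailable for soft-core bosons or in a trap. Mott phases of a single species were established in Ref. [13]. Recent preprints prove spontaneous magnetization of the isotropic Heisenberg ferromagnet [14] and condensation of the dilute hard-sphere gas [15]. Another proves Néel order in the strongly coupled fermionic Hubbard model, in the ground state and, in four or more dimensions, at positive temperature [16]. We know of no earlier proof of counterflow order in a Bose-Hubbard model.

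Here we give such a proof for the full Hamiltonian in an external potential. The same argument establishes the superfluid phase, and complementary upper bounds locate the phase boundaries. The filling must exceed a threshold that we do not evaluate numerically. The fillings one and two of Ref. [9], and the antiferromagnet found there, are not covered.

The proof inserts an open world line, or worm [17], along a random route and averages over routes before taking a second moment. Routes that rarely meet were constructed in Refs. [18, 19] and used to prove long-range order in Refs. [20, 21]. The closest precedent is Ref. [15], which combines such an average with detours around bad regions in a dilute gas. Our additions make this strategy work at strong coupling. The worm consists of superexchange events, and its second moment is compared with a correlation function that has the sources reversed.

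Section II introduces the model and the tools. Section III states the phase diagram of the homogeneous system. Section IV proves the general theorems and applies them to the trap, and Section V concludes.

## II. Model and Method

### A. Hamiltonian

On a finite box $\Lambda\subset\mathbb Z^3$, with species $\nu=b,d$, let

$$
\mathcal H=-\sum_{\langle ij\rangle,\nu}t_\nu\,(b^\dagger_{i\nu}b_{j\nu}+\mathrm{h.c.})+\frac12\sum_{i,\lambda\nu}U_{\lambda\nu}\hat n_{i\lambda}(\hat n_{i\nu}-\delta_{\lambda\nu})+\sum_{i,\nu}(V_i-\mu_\nu)\hat n_{i\nu}. \tag{1}
$$

We take $t_\nu>0$, $U_{bb}=U_{dd}=U$ and $0\le U_{bd}<U$. The anisotropy is $g=U-U_{bd}$, and the potential $V_i$ is arbitrary. The spin operators are $S_i^+=b^\dagger_{ib}b_{id}$ and $S_i^-=(S_i^+)^\dagger$. Brackets denote the Gibbs state at temperature $T=1/\beta$, with partition function $Z$. Our bounds pass to the limit $T\to0$.

Define the Thomas-Fermi densities $\boldsymbol\rho_i=(\rho_{ib},\rho_{id})$ by $(\mathbf U\boldsymbol\rho_i)_\nu=\mu_\nu-V_i+U/2$, where $\mathbf U=(U_{\lambda\nu})$. After dropping a constant, the on-site energy of occupations $\mathbf m=(m_b,m_d)$ is

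$$
w_i(\mathbf m)=\tfrac12(\mathbf m-\boldsymbol\rho_i)\cdot\mathbf U(\mathbf m-\boldsymbol\rho_i)=\tfrac{2U-g}{4}(N-\bar N_i)^2+\tfrac g4(M-\bar M)^2. \tag{2}
$$

Here $N=m_b+m_d$, $M=m_b-m_d$ and $\bar N_i=\rho_{ib}+\rho_{id}$. The imbalance $\bar M=\rho_{ib}-\rho_{id}$ is independent of $i$. Since $w_i\ge\frac g2|\mathbf m-\boldsymbol\rho_i|^2$, all traces below converge.

Let $n=\max_i\bar N_i$ be the peak filling, and set

$$
t_+=t_b+t_d,\qquad E=U+t_+n,\qquad J=\frac{t_bt_dn^2}{E},\qquad J_+=\frac{t_+^2n^2}{U}.
$$

Fix $0<\eta\le1/10$. The *bulk* is the set of sites with $\rho_{ib},\rho_{id}\ge\eta n$. We assume it is nonempty, which implies $\rho_{i\nu}\le n$ everywhere. For an integer $N_0$, the *plateau* $P$ is the set of bulk sites with $|\bar N_i-N_0|\le1/4$. On it we write $D_i=|\hat n_{ib}+\hat n_{id}-N_0|$.

Our standing assumption is

$$
gn\ge C_*E,\qquad T\le E, \tag{3}
$$

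where $C_*$ is a large constant depending only on $\eta$. At fixed $g/U$ and $t_\nu n/U$, the first condition holds for all large $n$. Assumption (3) implies $n\ge C_*$, $t_+\le U$, $T\le Un$ and $\beta gn\ge1$. The letters $C,c$ denote positive constants that depend only on $\eta$, not on $C_*$, and may change from line to line.

### B. World lines

A configuration $\omega$ consists of initial occupations and a finite set of hops. Each hop has a time in $(0,\beta)$ and a *type*, meaning a species and a directed bond. These data determine the occupations $\mathbf m_i(\tau)$. Expanding $e^{-\beta\mathcal H}$ in the hopping gives the weight

$$
W(\omega)=\prod_i\Big[e^{-\int_0^\beta w_i(\mathbf m_i(\tau))d\tau}\prod_{\text{hops at }i}\sqrt{t_\nu m}\,\Big]. \tag{4}
$$

In each factor, $m$ is the larger of the occupations of the hopping species at $i$ just before and just after the hop. The two factors belonging to one hop form its *amplitude*. We set $W=0$ if an occupation becomes negative.

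The measure $d\omega$ sums over the discrete data and integrates over the ordered times. For any list of types,

$$
\int d\omega\sum_{\pi\subset\omega}f(\omega-\pi,\pi)=\int d\omega\int d\pi\,f(\omega,\pi). \tag{5}
$$

The sum runs over lists of distinct hops of those types, and $d\pi$ integrates over their times.

Fix sites $x\ne y$. We consider two correlations:

- For $\langle S_x^+S_y^-\rangle$, put $\mathcal S=\{b,d\}$. Let $\chi$ be the change of occupations that moves one $b$ atom from $x$ to $y$ and one $d$ atom from $y$ to $x$.
- For $\langle b^\dagger_{xb}b_{yb}\rangle$, put $\mathcal S=\{b\}$ and let $\chi$ move only the $b$ atom. The other species is treated in the same way.

Let $\Omega_q$ be the set of configurations with $\mathbf m(\beta)=\mathbf m(0)+q\chi$. Then $Z=\int_{\Omega_0}W$, and the correlation equals

$$
Z^{-1}\int_{\Omega_1}W\,\mathcal M, \tag{6}
$$

where $\mathcal M\ge0$ is the matrix element of the observable from $\mathbf m(\beta)$ to $\mathbf m(0)$.

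We will multiply $W$ by factors $\exp\int u_v(\mathbf m_v)d\tau$, and by constant factors for each hop at a site $v$, during prescribed time intervals. The result is the weight of a piecewise constant Hermitian Hamiltonian $\mathcal H(\tau)$. For bounded insertions $A_k$, Hölder's trace inequality gives

$$
\Big|\mathrm{Tr}\,\mathcal T\Big[e^{-\int_0^\beta\mathcal H(\tau)d\tau}\prod_kA_k(\tau_k)\Big]\Big|\le\prod_k\|A_k\|\;\exp\Big(T\int_0^\beta\ln\mathrm{Tr}\,e^{-\beta\mathcal H(\tau)}\,d\tau\Big), \tag{7}
$$

where $\mathcal T$ denotes time ordering. This applies in every $\Omega_q$, because the shift of occupations that closes the trace has norm at most one.

### C. Local perturbations

Write $\langle\cdot\rangle_v^0$ for the Gibbs average of the isolated site $v$.

**Lemma 1.** *Let $A\subset\Lambda$ and $1\le\theta\le n$. Form $\mathcal H'$ by multiplying the hopping on bonds touching $A$ by factors in $[1,\theta]$ and subtracting functions $u_v(\mathbf m_v)\ge0$ for $v\in A$. Suppose that adding one atom changes $u_v$ by at most $Un$. Let $Z'=\mathrm{Tr}\,e^{-\beta\mathcal H'}$.*

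*(i) If $\langle e^{\beta u_v}\rangle_v^0\le C_0$ on $A$, then $\ln(Z'/Z)\le|A|\,(\ln C_0+C\beta\theta t_+n)$.*

*(ii) If $A\subset P$ and $\langle e^{\beta(u_v+UD_v/64)}\rangle_v^0\le C_0$ on $A$, then $\ln(Z'/Z)\le|A|\,(\ln C_0+C\beta\theta^2J_+)$.*

*Proof.* Brackets in this proof refer to $\mathcal H'$. For an annihilation operator $a$, the inequality $z\ge1-e^{-z}$, applied in an eigenbasis, gives

$$
\beta\langle a^\dagger[\mathcal H',a]\rangle\ge\langle a^\dagger a\rangle-\langle aa^\dagger\rangle=-1 .
$$

Choose $a=b_{i\nu}$ so that $\bar m=\langle\hat n_{i\nu}\rangle$ is maximal over sites and species. Removing this atom lowers the on-site energy by at least $U(m_\nu-4n)$. Also, each hopping expectation has modulus at most $\bar m$. Hence

$$
U\bar m(\bar m-4n)\le T+6\theta t_+\bar m\le Un+6Un\bar m,
$$

and $\bar m\le11n$.

Let $\mathcal H''$ be $\mathcal H'$ with all bonds touching $A$ deleted. The Peierls-Bogoliubov inequality gives

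$$
\ln Z'\le\ln Z''+\beta\langle\mathcal H''-\mathcal H'\rangle .
$$

The last expectation is at most $C\theta t_+n|A|$. By (4), deleting bonds from $\mathcal H$ lowers $Z$, so $Z''\le C_0^{|A|}Z$. This proves (i).

For (ii), also subtract $\sum_{v\in A}UD_v/64$ from $\mathcal H''$. Let $\Pi$ project onto $D_v\ne0$. Then

$$
b^\dagger_{v\nu}=\Pi b^\dagger_{v\nu}+(1-\Pi)b^\dagger_{v\nu}\Pi,\qquad \Pi(\hat n_{v\nu}+1)\le(N_0+2)D_v .
$$

Cauchy-Schwarz on each term gives $|\langle b^\dagger_{v\nu}b_{j\nu}\rangle|\le Cn\langle D_v\rangle^{1/2}$. Each $v\in A$ therefore contributes at most

$$
C\theta t_+n\langle D_v\rangle^{1/2}-U\langle D_v\rangle/64\le C\theta^2J_+
$$

to $\langle\mathcal H''-\mathcal H'\rangle$. ∎

### D. Random routes

Choose coordinates so that $y_1-x_1=K=|x-y|_\infty$. We call the plane $i_1=x_1+k$ *level* $k$. The following construction is a variant of that in Ref. [19].

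Let $\bar\xi_k\in\mathbb R^2$ interpolate linearly between the transverse coordinates of $x$ and $y$, and put

$$
\xi_k=\bar\xi_k+\sum_{j\ge0}\sum_l2^{3j/4}\,\zeta_{jl}\,\big(1-|2^{-j}k-l|\big)_+ .
$$

The $\zeta_{jl}$ are independent and uniform in $[-1,1]^2$. The integer $l$ ranges over the tent functions supported in $[0,K]$.

The route $\gamma$ enters level $k$ at the rounded value of $\xi_k$. It moves within that level, by a fixed shortest path, to the rounded value of $\xi_{k+1}$, and then steps to the next level. Since $\sum_j2^{-j/4}<\infty$, this is a self-avoiding path from $x$ to $y$ with at most $C$ sites per level. It stays within $CK^{3/4}$ of the segment $[x,y]$.

**Lemma 2.** *For two independent routes let $\sigma_k=|\xi_k-\xi'_k|$. For each $a>0$ there is $C_a$, independent of $x$ and $y$, such that*

$$
\mathbb E\exp\Big(\epsilon\sum_ke^{-a\sigma_k}\Big)\le(1-C_a\epsilon)^{-1}\qquad(0\le\epsilon<1/C_a).
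$$

*Proof.* Condition on the variables whose tents begin before level $i$. They determine both $\xi$ and $\xi'$ up to that level.

For $k\ge i$ let $u=\min(k-i,K-k)$. If $u\ge2$, choose $j$ with $2^{j+1}\le u<2^{j+2}$. Some tent of scale $j$ is supported in $[i,K]$ and has value at least $1/2$ at $k$. Thus $\xi_k-\xi_k'$ has conditional density at most $Cu^{-3/2}$.

It follows that $\sum_{k\ge i}e^{-a\sigma_k}$ has conditional mean at most $C_a$. Bound the term of order $l$ in the exponential series by the sum over $k_1\le\dots\le k_l$. Successive conditioning bounds its mean by $(C_a\epsilon)^l$. ∎

We also use two geometric facts. A *cluster* is a finite set connected by steps of sup-norm length one, and the clusters of a set are its maximal ones. Write $\bar A$ for the sites within sup-distance one of $A$.

First, at most $C^l$ clusters of size $l$ contain a given site. Second, the exterior boundary of a cluster $A$ is nearest-neighbor connected [22]. This boundary consists of the sites of $\bar A\setminus A$ that can be joined to infinity by a nearest-neighbor path avoiding $A$.

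## III. Magnetic phases of the homogeneous system

Let $V_i=0$, $t_b=t_d=t$, $\mu_b=\mu_d$ and $\Lambda=[-R,R]^3\cap\mathbb Z^3$. Then $\rho_{i\nu}=n/2$. The superexchange scale is $J_0=t^2n^2/U$.

**Theorem 1.** *There are absolute constants $C_1,c_1>0$ with the following property. Suppose that $|n-N_0|\le1/4$, $g\le U/4$, $T\le U$, $gn\ge C_1(U+tn)$ and $R\ge C_1$. Let $x\ne y$ with $|x|,|y|\le0.9R$.*

1. ***XY-ferromagnetic Mott state.*** *If $C_1\max(g,T)\le J_0\le c_1U$, then*
$$\langle S_x^+S_y^-\rangle\ge n^2/5,\qquad\langle b^\dagger_{x\nu}b_{y\nu}\rangle\le C_1n\,e^{-|x-y|_1}.$$

2. ***Unordered Mott state.*** *If $J_0\le c_1T$, or if $N_0$ is even and $J_0\le c_1g$, then*
$$\langle S_x^+S_y^-\rangle\le C_1n^2e^{-|x-y|_1},\qquad\langle b^\dagger_{x\nu}b_{y\nu}\rangle\le C_1n\,e^{-|x-y|_1}.$$

3. ***Superfluid.*** *If $J_0\ge C_1U$, then*
$$\langle S_x^+S_y^-\rangle\ge n^2/5,\qquad\langle b^\dagger_{x\nu}b_{y\nu}\rangle\ge2n/5.$$

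This is the case $\eta=1/10$, $P=\Lambda$ of Theorems 2 and 3 below. To compare the hypotheses, note that $J_+=4J_0$, that $J\ge J_0/2$ when $2tn\le U$, and that $J\ge tn/3$ when $tn\ge U$.

The first region is nonempty once $g/U<c_1/C_1$ and $n$ is large. At even filling and low temperature, increasing $t$ then takes the system through the unordered insulator, the XY-ferromagnet and the superfluid. This is the sequence found numerically for $n=2$ in Ref. [9]. Magnetic order sets in at $tn\asymp\sqrt{Ug}$ and condensation at $tn\asymp U$, where $\asymp$ means equality up to absolute constant factors. We make no claim about the number or order of transitions inside these two windows.

For $C_1g\le J_0\le c_1U$, magnetic order is present at $T\le J_0/C_1$ and absent at $J_0/c_1\le T\le U$. In this sense

$$
T_c\asymp t^2n^2/U .
$$

Reference [9] observed that $T_c$ increases from $n=1$ to $n=2$ at fixed hopping. In the regime treated here the increase is quadratic in $n$.

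## IV. Spin ordering in the inhomogeneous system

We now allow a general potential, unequal hoppings and unequal chemical potentials, subject to (3).

### A. XY-ferromagnet and superfluid

**Theorem 2.** *Let $r\ge C_*$, and suppose that every lattice point with $|i|\le(1+\eta)r$ lies in the bulk. Let $x\ne y$ with $|x|,|y|\le r$.*

*(a) If $J\ge C_*\max(g,T)$, then $\langle S_x^+S_y^-\rangle\ge(1-\eta)\sqrt{\rho_{xb}\rho_{xd}\rho_{yb}\rho_{yd}}$.*

*(b) If $t_bn\ge C_*\max(U,T)$, then $\langle b^\dagger_{xb}b_{yb}\rangle\ge(1-\eta)\sqrt{\rho_{xb}\rho_{yb}}$. The same holds with $b$ replaced by $d$.*

We prove both parts together. We construct a function $\Psi\ge0$ on $\Omega_1$ for which $\int\Psi$ is nearly $Z$ and $\int\Psi^2/W$ is not much larger than $Z$. The Cauchy-Schwarz inequality then bounds (6) from below.

#### 1. Time window and bad sites

Put $\kappa_\nu=t_\nu n/E\le1$ and $\mathcal J=E\prod_{\nu\in\mathcal S}\kappa_\nu$. Let $\Delta=g$ in case (a) and $\Delta=U$ in case (b). Both hypotheses then read $\mathcal J\ge C_*\max(\Delta,T)$.

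We first choose $\delta>0$ small, depending on $\eta$, and then choose $C_*$ large. The constants $C,c$ do not depend on $\delta$.

Let $L=\lceil E/(\delta\mathcal J)\rceil$ and $s=L/E$. Divide the window $I=[\beta-s,\beta]$ into $L$ *slots* of length $1/E$. For large $C_*$,

$$
s\le\beta,\qquad\Delta s\le\delta,\qquad\frac1\delta\le L\le\frac{2n}{\delta C_*^2},\qquad\delta n\ge8. \tag{8}
$$

For a bulk site $v$, let $h_v$ be the number of hops at $v$ during $I$. Define

$$
X_v=\max\Big\{h_v,\ \sup_{\tau\in I}|\mathbf m_v(\tau)-\boldsymbol\rho_v|_\infty\Big\},
$$

and the two sets of bad bulk sites

$$
B(\omega)=\{v:X_v>\delta n\},\qquad B^+(\omega)=\{v:X_v>\delta n/2\}.
$$

On a directed bond $e=(u,v)$, a $b$ hop is *forward* if it goes from $u$ to $v$. A $d$ hop is forward if it goes from $v$ to $u$. Let $R_{e\nu j}$ count the backward $\nu$ hops on $e$ in slot $j$ whose amplitude is at most $2t_\nu n$. Set

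$$
f_e=\frac1{L^2}\sum_{j=1}^L\Big[\prod_{\nu\in\mathcal S}\big(1+R_{e\nu j}/\kappa_\nu^2\big)-1\Big].
$$

**Lemma 3.** *For large $C_*$, every $q$, every set $A$ of bulk sites and every set $\mathcal E$ of directed bonds,*

$$
\int_{\Omega_q}W\,\mathbf 1\{A\subset B^+\}\prod_{e\in\mathcal E}f_e\le Z\,\delta^{|A|}(C\delta)^{|\mathcal E|}.
$$

*Proof.* Let $u_v=gn\,\mathbf 1\{|\mathbf m-\boldsymbol\rho_v|_\infty>\delta n/4\}$. If $v\in B^+$, then either $h_v>\delta n/4$ or $u_v=gn$ throughout $I$. Hence

$$
\mathbf 1\{v\in B^+\}\le2^{h_v-\delta n/4}+e^{-gns+\int_Iu_v\,d\tau}. \tag{9}
$$

The integer pair nearest to $\boldsymbol\rho_v$ has $w_v\le U/2\le gn$. Using $\beta gn\ge1$, we find for large $n$

$$
\langle e^{\beta u_v}\rangle_v^0\le1+\Big(e^2\sum_{|\mathbf m-\boldsymbol\rho_v|_\infty>\delta n/4}e^{-|\mathbf m-\boldsymbol\rho_v|^2/2n}\Big)^{\beta gn}\le2 .
$$

Expand the product of (9) over $A$. Apply (7) and Lemma 1(i), with $\theta=4$, to each term. Since $s(T+t_+n)\le2L$ and $gns\ge C_*L$, each site contributes at most

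$$
e^{CL}\big(2^{-\delta n/4}+e^{-C_*L}\big).
$$

By (8), this is at most $\delta$ for large $C_*$.

After expanding $\prod f_e$, the counts $R_{e\nu j}$ in any term refer to distinct types. By (5), each becomes an insertion in (7), integrated over one slot. The inserted operator is a weighted shift of norm at most $8t_\nu n$, including the factor from (9). Each count therefore contributes at most $8\kappa_\nu$, and each $f_e$ at most $C/(L\prod_{\mathcal S}\kappa_\nu)\le C\delta$. ∎

#### 2. Inserting one worm

Given a route $\gamma$ and a set $B$, form a graph as follows. Take the bonds of $\gamma$. For every cluster $A$ of $B$ that meets $\gamma$, add all lattice bonds inside $\bar A$. Then delete the sites of $B$.

Let $\Gamma(\gamma,B)$ be the lexicographically first shortest path from $x$ to $y$ in this graph. It is undefined if there is no such path or if this path leaves the bulk.

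Suppose that no cluster of $B$ contains $x$ or $y$ or separates either from infinity. Then a path exists. Follow $\gamma$ until it is about to enter a cluster $A$. The current site lies on the exterior boundary of $A$, and so does the site following the last visit of $\gamma$ to $A$. Join them along that boundary and continue.

If in addition every cluster meeting $\gamma$ has fewer than $\eta r/4$ sites, the graph lies in the bulk. Here we use $CK^{3/4}\le\eta r/2$, which holds for large $r$.

At most $C^l$ clusters of size $l$ violate one of these two conditions. Such a cluster either comes within distance $l$ of $x$ or $y$, or meets $\gamma$ and has $l\ge\eta r/4\ge c|\gamma|$. By Lemma 3, under the probability $W\,d\omega/Z$ on $\Omega_0$, the path $\Gamma(\gamma,B(\omega))$ is undefined with probability at most $C\delta$.

A *worm* $\pi$ on $\Gamma$ is sampled independently on each bond. Choose a slot uniformly. For each $\nu\in\mathcal S$, place one forward hop at an independent uniform time in that slot. Let $p_\Gamma(\pi)$ be the probability density of $\pi$. For $\omega\in\Omega_1$ define

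$$
\Psi(\omega)=\mathbb E_\gamma\sum_\Gamma\sum_{\pi\subset\omega}\mathbf 1\{\Gamma=\Gamma(\gamma,B(\omega-\pi))\}\;p_\Gamma(\pi)\,W(\omega-\pi).
$$

A worm changes each occupation by at most one, and only on $\Gamma$ during $I$. These occupations are large, so $\Psi>0$ implies $W>0$. By (5),

$$
\int_{\Omega_1}\Psi\ge(1-C\delta)Z. \tag{10}
$$

#### 3. Comparing two worms

A term of $\int\Psi^2/W$ involves routes $\gamma,\gamma'$, paths $\Gamma,\Gamma'$ and worms $\pi,\pi'\subset\omega$. Put $\omega_1=\omega-\pi$ and $\omega_2=\omega-\pi'$.

Define $\omega_-$ by removing $\pi\cup\pi'$ from $\omega$ and then adding the reverse of each hop in $\pi\cap\pi'$, at the same time. If $\varphi,\varphi'$ denote the changes of occupation produced by $\pi,\pi'$, the four trajectories are

$$
\omega:\ \mathbf m,\qquad\omega_1:\ \mathbf m-\varphi,\qquad\omega_2:\ \mathbf m-\varphi',\qquad\omega_-:\ \mathbf m-\varphi-\varphi'.
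$$

Thus $\omega_-\in\Omega_{-1}$. Its weight is positive, because all affected occupations exceed $\eta n/2$. We estimate

$$
\frac{W(\omega_1)W(\omega_2)}{W(\omega)W(\omega_-)} \tag{11}
$$

site by site, using (4). At a site outside $\Gamma\cap\Gamma'$ the four histories agree in pairs, so the factor is exactly one. This cancellation is why the length of the worm does not enter.

*Hopping factors.* At $v\in\Gamma\cap\Gamma'$, hops before the window cancel. Within the window there are at most $\delta n+8$ hops outside $\pi\cap\pi'$. Each occurs equally often in the numerator and denominator and contributes at most $1+C/n$. Together they give at most $e^{C\delta}$.

A hop in $\pi\cap\pi'$ occurs only in the denominator, once in $\omega$ and once reversed in $\omega_-$. Both amplitudes lie between $\eta t_\nu n/2$ and $2t_\nu n$. It contributes at most $C/(t_\nu n)^2$.

*Interaction factor.* Since $w_v$ is quadratic, this factor is $\exp\int_I\varphi_v\cdot\mathbf U\varphi_v'\,d\tau$. The external potential has cancelled. In case (b) the exponent is at most $Us\le\delta$. In case (a),

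$$
\varphi\cdot\mathbf U\varphi'=\tfrac{2U-g}{2}(\varphi_b+\varphi_d)(\varphi'_b+\varphi'_d)+\tfrac g2(\varphi_b-\varphi_d)(\varphi'_b-\varphi'_d).
$$

The second term integrates to at most $2gs\le2\delta$. The charge $\varphi_b+\varphi_d$ at $v$ vanishes outside the slots chosen for the bonds of $\Gamma$ at $v$. The first term therefore contributes at most $4U/E\le4$ for each pair of bonds at $v$, one from each path, that have the same slot.

*Change of variables.* Fix the types in $\pi\cap\pi'$. Apply (5) once to remove $\pi\cup\pi'$, and once in the opposite direction to add the reversed hops. The integration is then over $\omega_-$ and the times of the unshared hops. The shared hops are summed over backward hops present in $\omega_-$.

Sharing species $\nu$ on bond $e$ requires both worms to use the same slot $j$. It replaces two time integrals, each of length $1/E$, by a sum of at most $R_{e\nu j}$ terms. Relative to not sharing, its factor is therefore at most $CR_{e\nu j}/\kappa_\nu^2$.

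Now fix the slots of $\pi$. Our bound factorizes over the slots of $\pi'$, and only bonds touching $\Gamma\cap\Gamma'$ matter. On such a bond, at most four of the $L$ choices produce a coincidence of slots, at a cost of at most $e^{16}$. Average first over the slots of $\pi'$ and then over those of $\pi$. Each such bond gives at most $1+C/L$, with an additional term $Cf_e$ if both paths traverse it in the same direction.

The integrated bound on (11) is thus $\Phi(\Gamma\cap\Gamma')$, where

$$
\Phi(Y)=\prod_{v\in Y}\Big[e^{C\delta}\prod_{e\text{ leaving }v}\big(1+Cf_e(\omega_-)\big)\Big].
$$

We set $f_e=0$ for bonds outside $\Lambda$. Expanding the products and using Lemma 3 gives, for fixed sets $A$ and $Y$,

$$
\int_{\Omega_{-1}}W\,\mathbf 1\{A\subset B^+\}\,\Phi(Y)\le Z\,\delta^{|A|}e^{C\delta|Y|}. \tag{12}
$$

We must also record which paths can occur. The histories in $\omega_1$ and $\omega_-$ agree off $\Gamma'$, and on $\Gamma'$ their values of $X_v$ differ by at most four. The same holds for $\omega_2$ and $\Gamma$. Consequently there are sets $B_1,B_2\subset B^+(\omega_-)$ such that

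- $\Gamma=\Gamma(\gamma,B_1)$, and $B_1$ agrees with $B(\omega_-)$ off $\Gamma'$;
- $\Gamma'=\Gamma(\gamma',B_2)$, and $B_2$ agrees with $B(\omega_-)$ off $\Gamma$.

Call a pair $(\Gamma,\Gamma')$ *compatible* if such sets exist. This condition does not involve the times of the worms. We have shown

$$
\int\frac{\Psi^2}{W}\le\mathbb E_{\gamma,\gamma'}\int_{\Omega_{-1}}W\sum_{(\Gamma,\Gamma')\text{ compatible}}\Phi(\Gamma\cap\Gamma'). \tag{13}
$$

#### 4. Summing over detours

Fix $\gamma,\gamma'$ and $\omega_-$. Call a cluster of $B^+(\omega_-)$ *relevant* if it meets $\gamma\cup\gamma'$. Let $F$ be the union of $\gamma$ with the neighborhoods $\bar A$ of the relevant clusters that meet $\gamma$. Define $F'$ likewise. Every compatible pair has $\Gamma\subset F$ and $\Gamma'\subset F'$.

For $0\le k<K$, cut between levels $k$ and $k+1$ unless the neighborhood of some relevant cluster meets both. The cuts divide the lattice into slabs. The *mass* $l$ of a slab is the total size of its relevant clusters. Among the levels $0,\dots,K$, a slab contains one if $l=0$ and at most $3l$ otherwise.

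In the graph defining $\Gamma$, each cut is crossed by a single bond, which belongs to $\gamma$. The part of $\Gamma$ in a slab is therefore determined by $B_1\cap F$ in that slab. The same holds for $\Gamma'$. There are two cases:

- If $F$ and $F'$ are disjoint in the slab, then $B_1\cap F$ and $B_2\cap F'$ there are determined by $\omega_-$. Both parts are fixed, and they are disjoint.
- If $F$ and $F'$ meet in the slab, there are at most $4^l$ choices for the two parts. Moreover $\sigma_k\le C(l+1)$ at the slab's first level $k\ge0$.

Let $A$ now denote the union of the relevant clusters in slabs of the second kind. Then $\Gamma\cap\Gamma'\subset(\gamma\cap\gamma')\cup\bar A$. The sum in (13) is at most

$$
4^{|A|}\,\Phi\big((\gamma\cap\gamma')\cup\bar A\big).
$$

Consider a slab of mass $l\ge1$ starting at level $k$. Its clusters, together with the two route segments in it, form at most two connected sets. These contain prescribed sites and have total size at most $Cl$. Hence there are at most $C^l$ possibilities for the clusters.

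Sum over all possible $A$ and apply (12), using $|\bar A|\le27|A|$. For small $\delta$ we obtain

$$
\begin{aligned}
\frac1Z\int\frac{\Psi^2}{W}&\le\mathbb E\Big[e^{C\delta|\gamma\cap\gamma'|}\prod_{k=0}^K\Big(1+\sum_{l\ge\max(1,c\sigma_k)}(C\delta)^l\Big)\Big]\\
&\le\mathbb E\exp\Big(C\delta\sum_ke^{-c\sigma_k}\Big)\le1+C\delta .
\end{aligned} \tag{14}
$$

The second inequality uses that the routes share at most $C$ sites on level $k$, and none unless $\sigma_k\le C$. The last is Lemma 2.

By (10), (14) and Cauchy-Schwarz,

$$
\int_{\Omega_1}W\,\mathbf 1\{\Psi>0\}\ge\frac{(\int\Psi)^2}{\int\Psi^2/W}\ge(1-C\delta)Z .
$$

Where $\Psi>0$, the final occupations at $x$ and $y$ are within $\delta n+1$ of $\boldsymbol\rho_x$ and $\boldsymbol\rho_y$. There $\mathcal M\ge(1-C\delta)\prod_{\nu\in\mathcal S}\sqrt{\rho_{x\nu}\rho_{y\nu}}$. Inserting both bounds in (6) and taking $\delta$ small proves Theorem 2. ∎

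### B. Mott plateaus and the unordered Mott state

**Theorem 3.** *There is $c_*>0$, depending only on $\eta$, with the following property. Let $T\le U$ and $g\le U/4$. For $x\ne y$ in a plateau $P$, let $\ell$ be the lattice distance from $x$ to $\{y\}\cup(\Lambda\setminus P)$.*

*(a) If $J_+\le c_*U$, then $\langle b^\dagger_{x\nu}b_{y\nu}\rangle\le Cn\,e^{-\ell}$ and $\langle D_x\rangle\le C(J_++T)/U$.*

*(b) If $J_+\le c_*T$, then $\langle S_x^+S_y^-\rangle\le Cn^2e^{-\ell}$.*

*(c) The bound in (b) also holds if $\mu_b=\mu_d$, $N_0$ is even and $J_+\le c_*g$.*

*Proof. One site.* For $v\in P$, the charge term in (2) exceeds its value at $N=N_0$ by at least $UD_v/8$.

At any fixed $N$, the sum of $e^{-\beta g(M-\bar M)^2/4}$ over allowed $M$ is at most $C[1+(\beta g)^{-1/2}]$. At $N=N_0$ it is at least $ce^{-\beta g/4}[1+(\beta g)^{-1/2}]$. For the latter bound, note that all $M$ of the correct parity within $\eta n$ of $\bar M$ are allowed, and that $(\beta g)^{-1/2}\le\sqrt n\le\eta n$.

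Thus $D_v=k\ge1$ has single-site probability at most $Ce^{-\beta Uk/16}$, and $\langle e^{\beta UD_v/32}\rangle_v^0\le C$. In case (c), the event $N=N_0$, $M\ne0$ has single-site probability at most $Ce^{-\beta g}$.

Call a site *excited* if $N\ne N_0$ in case (a), and if $\mathbf m\ne(N_0/2,N_0/2)$ in case (c). Let $G=U$ and $G=g$, respectively. The estimates above show that Lemma 1(ii) applies, with $C_0\le C$, to

$$
u_v=(G/64)\,\mathbf 1\{v\text{ excited}\}.
$$

It also applies to $u_v=\alpha UD_v$ with $0\le\alpha\le1/64$. Taking $\alpha=1/64$ and $A=\{x\}$, and using $\beta\langle u_x\rangle\le\ln(Z'/Z)$, gives the bound on $\langle D_x\rangle$.

*Active cells.* Let $\lambda$ be a large constant. In case (b), or if $\beta<2\lambda/G$, treat $[0,\beta]$ as a single interval. Otherwise divide it into at least two equal intervals of length between $\lambda/G$ and $2\lambda/G$. In every case the interval length $a$ satisfies $aT\le1$ and $aJ_+\le2\lambda c_*$.

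A *cell* is a site together with an interval. It is *active* if it contains a hop. When there are several intervals, it is also active if the site is excited throughout. Cells are adjacent if they are spatial neighbors in the same interval, or cyclically consecutive at the same site.

We claim that every configuration in $\Omega_1$ contains a self-avoiding chain of $\ell$ active cells in $P$, starting from the first or last cell at $x$. Put $Q_v=N_v-N_0$ in case (a), and $Q_v=m_{vb}-N_0/2$ otherwise. Since $Q_x(\beta)-Q_x(0)=-1$, one of those cells is active. Consider its active component among the sites at distance less than $\ell$ from $x$.

Suppose this component does not reach distance $\ell-1$. Then every hop in it joins two of its cells, so the increments of $Q$ over its cells sum to zero. On the other hand, the increments telescope at each site, because $Q=0$ on inactive cells when there are several intervals. Their sum is $Q_x(\beta)-Q_x(0)=-1$. This contradiction proves the claim.

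For a cell containing $h$ hops, the indicator of activity is at most

$$
\lambda^{h-1}+e^{-\lambda/64+\int u_v\,d\tau},
$$

with the second term omitted when there is a single interval. Apply (7) and Lemma 1(ii) with $\theta=\lambda^2$, which is at most $n$ for large $C_*$. The weight for $\ell$ prescribed cells to be active is at most $Zp^\ell$, where

$$
p=C\big(\lambda^{-1}+e^{-\lambda/64}\big)\,e^{C\lambda^5c_*}.
$$

Choose $\lambda$ large and then $c_*$ small, so that $8p\le e^{-2}$. There are at most $2\cdot8^\ell$ chains, and hence

$$
\int_{\Omega_1}W\le2Ze^{-2\ell}. \tag{15}
$$

*Matrix element.* For $v=x,y$, let $h_v$ now count the hops during $[0,1/U]$, and put $Y_v=h_v+U\int_0^{1/U}D_v\,d\tau$. Then $N_v(0)+1\le2n+Y_v$, so

$$
\mathcal M^2\le(2n)^{2|\mathcal S|}e^{(Y_x+Y_y)/n}.
$$

By (7) and Lemma 1(ii) with $u_v=UD_v/n$, we have $\int_{\Omega_1}W\mathcal M^2\le Cn^{2|\mathcal S|}Z$. Cauchy-Schwarz in (6), together with (15), completes the proof. ∎

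### C. Harmonic trap

For $V_i=V_0|i|^2$ the Thomas-Fermi filling is

$$
\bar N_i=n\big(1-|i|^2/R_{\rm TF}^2\big),\qquad R_{\rm TF}^2=\frac{n(2U-g)}{2V_0}.
$$

Take $\mu_b=\mu_d$, a box containing the cloud, and a trap shallow enough that $r=(1-3\eta)R_{\rm TF}\ge C_*$. If $J\ge C_*\max(g,T)$, Theorem 2 gives

$$
\langle S_x^+S_y^-\rangle\ge\frac{1-\eta}{4}\,\bar N_x\bar N_y\qquad(x\ne y,\ |x|,|y|\le r).
$$

This is within a factor $1-\eta$ of the value for spins of length $\bar N_i/2$ that are fully aligned in the plane.

If also $J_+\le c_*U$, Theorem 3(a) applies on every plateau. Each complete plateau shell has thickness at least $R_{\rm TF}/4n$, which diverges as $V_0\to0$. Deep inside such a shell, single-particle coherence decays exponentially. The spin correlation nevertheless remains of order $n^2$, even between different plateaus and across the shells of non-integer filling that separate them. No local density approximation enters these statements.

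Reference [9] found that unequal hoppings can remove XY order from the $n=1$ plateau. Under the hypotheses of Theorem 2(a) this does not happen, since that theorem allows $t_b\ne t_d$.

## V. Summary and Outlook

We have established the XY-ferromagnetic Mott state, the unordered Mott state and the superfluid of the 3D two-component Bose-Hubbard model at large filling. For equal hoppings, the phase boundaries and the magnetic critical temperature are determined up to constant factors. The external potential cancels in the comparison of two worms, so the proof of order applies directly to the trapped gas.

The constants have not been optimized. In particular, we do not claim that the ratio $U=1.01\,U_{bd}$ of Ref. [9] is close enough to one for the first region of Theorem 1 to be nonempty. At fillings one and two a site often lacks one of the species, and the local insertion used here would have to be replaced by one acting on blocks of sites. That extension remains open, as do odd plateaus with $J\ll g$. Néel order and 2D lattices are also outside the present results.

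## References

[1] Y.-G. Zheng *et al.*, Nature Phys. **21**, 208 (2025).

[2] A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. **90**, 100401 (2003).

[3] L.-M. Duan, E. Demler and M. D. Lukin, Phys. Rev. Lett. **91**, 090402 (2003).

[4] E. Altman, W. Hofstetter, E. Demler and M. D. Lukin, New J. Phys. **5**, 113 (2003).

[5] S. Powell, Phys. Rev. A **79**, 053614 (2009).

[6] Ş. G. Söyler, B. Capogrosso-Sansone, N. V. Prokof'ev and B. V. Svistunov, New J. Phys. **11**, 073036 (2009).

[7] B. Capogrosso-Sansone, Ş. G. Söyler, N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. A **81**, 053622 (2010).

[8] *Magnetic phase transition in the ground-state phase diagram of binary Bose gases in optical lattices*, arXiv:2011.04023.

[9] Y. Li, M. R. Bakhtiari, L. He and W. Hofstetter, *Tunable anisotropic magnetism in trapped two-component Bose gases*, arXiv:1105.4886.

[10] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

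[11] T. Kennedy, E. H. Lieb and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).

[12] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[13] R. Fernández, J. Fröhlich and D. Ueltschi, *Mott transition in lattice boson models*, arXiv:math-ph/0509060.

[14] OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprint (2026), github.com/openai/math.

[15] OpenAI, *Ground-state condensation in the dilute hard-sphere gas* and *Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas*, preprints (2026), github.com/openai/math.

[16] A. Mishra and A. Senthilkumar, *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527.

[17] N. V. Prokof'ev, B. V. Svistunov and I. S. Tupitsyn, Phys. Lett. A **238**, 253 (1998).

[18] I. Benjamini, R. Pemantle and Y. Peres, Ann. Probab. **26**, 1198 (1998).

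[19] O. Häggström and E. Mossel, Ann. Probab. **26**, 1212 (1998).

[20] E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018).

[21] C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).

[22] H. Kesten, *Aspects of first passage percolation*, Lecture Notes in Math. **1180** (Springer, 1986), Lemma 2.23; Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
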